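\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\dsbm}{d_{\mathrm{sbm}}}
\newcommand{\G}{\boldsymbol G^*}
\newcommand{\SIGMA}{\boldsymbol\sigma^*}
\newcommand{\agree}{\mathfrak a}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cA}{\mathcal A}
\newcommand{\ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\whp}{w.h.p.}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Rule}{\mathrm{rule}}

\begin{document}

\title{Linear work suffices only above the square of the Kesten--Stigum threshold}
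\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Efficient algorithms detect the communities of the sparse stochastic block model once the average degree $d$ exceeds the Kesten--Stigum threshold $\dsbm$.
We show that a second transition occurs at $\dsbm^2$.
For $\dsbm<d<\dsbm^2$ a local algorithm needs $\Theta(n\log(1/\eps))$ vertex updates to turn an $\eps$-fraction of revealed labels into a non-trivial reconstruction.
For $d>\dsbm^2$ just $O(n)$ updates suffice, uniformly in $\eps$.
The lower bound holds for any number of communities and withstands adversarial advice.
It implies that throughout the range $d<\dsbm^2$, strictly descending local search on any integer-valued pairwise loss halts in a local minimum that is uncorrelated with the ground truth.
The proof shows that below $\dsbm^2$ the fourth moment of the acquired information cannot concentrate on few edges.
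\hfill{\em MSc: 05C80, 62B10, 68W15}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
The {\em stochastic block model} (`SBM') is a standard testing ground for the question of what it takes to solve a Bayesian inference problem efficiently~\cite{Decelle}.
The simplest approach to such a problem is to improve a loss function greedily until no improvement remains.
Prompted by experiments on stochastic gradient descent~\cite{LPA}, Coja-Oghlan, Krieg, Lawnik and Scheftelowitsch~\cite{CKLS} asked whether minimising the loss is a sound strategy on the SBM.
For three communities and degrees in a narrow window just above $4$, they showed that one particular greedy algorithm ends up in a minimum that is uncorrelated with the ground truth, although recovery is possible.
Their result rests on an assumption about a system of differential equations, which they check numerically.

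The present paper asks how far this phenomenon extends.
A descent algorithm makes only a linear number of updates, while the message passing algorithms that succeed keep updating every vertex for an unbounded number of rounds.
We determine when this extra work is necessary.
The answer is a new threshold, which holds unconditionally and for every number of communities.

Fix $q\geq2$, $d>1$ and $\lambda\in(-1/(q-1),1)\setminus\{0\}$, and let
\[
P(a,b)=\lambda\one\{a=b\}+(1-\lambda)/q>0\qquad(a,b\in[q]).
\]
The {\em ground truth} $\SIGMA$ is a uniformly random $q$-colouring of $n$ vertices.
The graph $\G$ contains each edge $vw$ independently with probability $p_{vw}=1\wedge dqP(\SIGMA(v),\SIGMA(w))/n$.
The {\em Kesten--Stigum threshold} is $\dsbm=\lambda^{-2}$.
The model of~\cite{CKLS} is the case $q=3$, $\lambda=-(1-e^{-\beta})/(2+e^{-\beta})$.
We measure the quality of a colouring $\sigma$ by its {\em agreement}
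\[
\agree(\sigma)=\frac q{q-1}\Big(\max_{\pi\in\mathbb S_q}\frac1n\sum_v\one\{\SIGMA(v)=\pi(\sigma(v))\}-\frac1q\Big).
\]
An event holds with high probability (`\whp') if its probability tends to one as $n\to\infty$.

\subsection{Results}
In a {\em local algorithm} every vertex has private random bits, unlimited memory and computing power, and an input, which is blank by default.
Its edges are attached to randomly numbered {\em ports}.
In each of $T$ synchronous rounds a vertex may send letters from an alphabet $\cA$ through any of its ports.
What it sends is a function, the same for all vertices, of its degree, its input, its random bits and everything it has received so far.
Finally, it outputs a colour.
We require only that $T,|\cA|\leq n^{o(1)}$.
The {\em cost} of a run is the number of pairs $(v,t)$ such that $v$ sends at least one letter in round $t$.
Thus, silence is free even though it may be informative.

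As is customary for local algorithms~\cite{KMS,MX}, we break the symmetry between the colours by revealing a few of them.

\begin{theorem}\label{thm_main}
Suppose that every vertex independently receives its true colour as input with probability $\eps$.
There are $c,C,\eps_0>0$, depending only on $q,d,\lambda$, such that the following holds for all $0<\eps<\eps_0$.
\begin{enumerate}[(i)]
\item If $d<\dsbm^2$, then every local algorithm \whp\ either has cost greater than $cn\log(1/\eps)$ or has agreement at most $\eps^c$.
\item If $d>\dsbm$, then some local algorithm \whp\ has cost at most $Cn\log(1/\eps)$ and agreement at least $c$.
\item If $d>\dsbm^2$, then some local algorithm \whp\ has cost at most $Cn$ and agreement at least $c$.
\end{enumerate}
\end{theorem}

Part (ii) is essentially known~\cite{KMS} and is included for comparison.
The lower bound (i) survives if the side information is chosen by an adversary who knows the graph, the ground truth and all random bits.
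An {\em advice family of size $\eta$} is a deterministic set of at most $e^{\eta n}$ assignments of inputs to the vertices, each with at most $\eta n$ non-blank entries.

\begin{theorem}\label{thm_advice}
Let $d<\dsbm^2$.
There are $c,\eta_0>0$, depending only on $q,d,\lambda$, such that for $0<\eta<\eta_0$, every local algorithm and every advice family $\fA$ of size $\eta$ the following is true \whp
For all members of $\fA$ simultaneously, the run either has cost greater than $cn\log(1/\eta)$ or has agreement at most $\eta^c$.
\end{theorem}

In particular, without side information no local algorithm of linear cost detects the communities below $\dsbm^2$.

The robustness to advice lets us treat local search, with no bound on its duration.
Let $\varphi:[q]^2\to\mathbb Z$ be symmetric and consider the loss $\sum_{vw\in E(\G)}\varphi(\sigma(v),\sigma(w))$.
For instance, if $\lambda<0$ and $\varphi(a,b)=\one\{a=b\}$, then on balanced colourings this is the negative log-posterior up to an increasing affine transformation.
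{\em Local search} starts from i.i.d.\ colours and sweeps through the vertices repeatedly in a fixed, uniformly random order.
A vertex that can strictly decrease the loss by changing its colour does so.
It chooses among the improving colours by an arbitrary fixed, possibly randomised, function of its own colour and the multiset of its neighbours' colours.
The search halts once a sweep passes without a move.
This scheme includes iterated conditional modes~\cite{Besag} as well as the strictly descending versions of label propagation and min-conflicts.

\begin{theorem}\label{thm_search}
If $d<\dsbm^2$, then \whp\ local search halts in a local minimum $\sigma$ with $\agree(\sigma)=o(1)$.
This remains true if an adversary may change $o(n)$ of the initial colours.
\end{theorem}

For the example $\beta=6$ of~\cite{CKLS}, where $\dsbm\approx4.03$, the theorem covers all degrees up to $16.2$.
Its minima are local, whereas those of~\cite{CKLS} are (nearly) global.
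We leave open the boundary cases $d=\dsbm^2$ and $\lambda=-1/(q-1)$.
We also do not claim that local search succeeds for $d>\dsbm^2$; the algorithm behind Theorem~\ref{thm_main}(iii) is purpose-built.

\subsection{Further related work}
The algorithmic role of $\dsbm$ was predicted in~\cite{Decelle}.
Efficient recovery for $d>\dsbm$ is due to Massouli\'e~\cite{Massoulie} and Mossel, Neeman and Sly~\cite{MNS} for $q=2$, and to Abbe and Sandon~\cite{AS} in general; the latter algorithm takes time $O(n\log n)$.
For $q=3$ recovery was recently shown to be impossible for $d\leq\dsbm$ at all degrees~\cite{OpenAI}.
Local algorithms with side information were studied by Kanade, Mossel and Schramm~\cite{KMS} and by Mossel and Xu~\cite{MX}.
These works place no restriction on the cost.

Regarding optimisation heuristics, Angelini and Ricci-Tersenghi~\cite{ART} predicted that simulated annealing misses the Kesten--Stigum threshold in planted colouring.
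Bhamidi et al.~\cite{BGH} established an overlap gap property for modularity.
In the positive direction, Glauber dynamics at a suitable positive temperature achieves weak recovery if the signal is strong~\cite{LMRRW}.
Such a chain makes a linear number of moves in every sweep, so there is no conflict with our results.

Several ideas in the proofs come from earlier work.
That small subgraphs of a good expander branch at rate at most about $\sqrt d$ goes back to Kahale~\cite{Kahale}; see~\cite{HMMP} for a non-backtracking version.
This is the source of the condition $\sqrt d\,\lambda^2<1$.
The algorithm for Theorem~\ref{thm_main}(iii) combines the linear estimators of~\cite{EKPS} with the collision counting of sublinear-time clustering~\cite{CPS,KKW}.
Section~\ref{sec_ideal} uses the method of types in the spirit of~\cite{BC}, and Lemma~\ref{lem_modulus} uses the weighted energies of~\cite{GH,TT}.

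\section{Proof strategy}\label{sec_strategy}

\noindent
The main task is to prove Theorem~\ref{thm_advice}.
We measure how much the letters exchanged along an edge reveal about the sender's colour.
We then show that this information cannot be concentrated on a small set of edges.
On the other hand, a cheap stretch of the algorithm adds information essentially only on a small set.
Therefore, such a stretch amplifies the information by no more than a constant factor.

\subsection{Preliminaries}
We regard an edge as a pair of directed edges $e,\bar e$.
If there is a non-backtracking walk $h=e_0,\ldots,e_r=e$, then $e$ is {\em $r$ steps ahead} of $h$.
Let $B_r(e)$ be the set of all such $h$.
The members of $B_1(e)$ are the {\em predecessors} of $e$.
The {\em $j$-ball} of $e$ consists of the edges in $B_r(e)\cup B_r(\bar e)$, $r\leq j$.
We write $\av{\,\cdot\,}$ for the average over all directed edges of the graph and call $\av{\one_U}$ the {\em density} of $U$.
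Further, $\fu$ is the uniform distribution on $[q]$, $\delta_a$ is the point mass at $a$, and $\|\cdot\|$ is the Euclidean norm.
The following is standard.

\begin{fact}\label{fact_local}
\begin{enumerate}[(i)]
\item The coloured graph converges locally in probability to the $\mathrm{Po}(d)$ Galton--Watson tree, coloured by the stationary Markov chain $P$.
All empirical moments of the size of the $j$-ball converge to their finite values on the tree.
\item For every $\gamma>0$ there is $\delta>0$ such that \whp\ no set of $s\leq\delta n$ vertices spans more than $(1+\gamma)s$ edges.
\end{enumerate}
\end{fact}

By Cauchy--Schwarz, the $j$-balls of a set of density $\alpha$ thus cover a set of density $O_j(\sqrt\alpha)$.
We use this without further mention.

In Sections~\ref{sec_weights}--\ref{sec_deloc} and~\ref{sec_pf_weights}--\ref{sec_pf_deloc} we assume $d\lambda^4<1$ and fix a small $\eta>0$, an algorithm and an advice family $\fA$ of size $\eta$.
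A run with advice from $\fA$ is {\em cheap} if its cost is at most $n\log(1/\eta)$.
A quantity is {\em negligible} if \whp\ it is at most $C\eta^c$ in all cheap runs, where $C,c>0$ depend only on $q,d,\lambda$.
The letter $\vartheta$ denotes negligible quantities.

\subsection{Weights}\label{sec_weights}
Regions of atypically fast growth amplify information for a short while.
We compensate for this by weighting the edges.
For a non-backtracking walk $h=e_0,\ldots,e_r=e$ in a tree, $r\geq1$, let $v_i$ be the vertex between $e_{i-1}$ and $e_i$.
Let $n_{i,\ell}$ count the vertices at distance $\ell$ from $v_i$ that can be reached without using an edge of the walk.
Put $W(h,e)=\sum_{i=1}^r\sum_{\ell=0}^rd^{-\ell}n_{i,\ell}\geq1$.
Then
\begin{equation}\label{eqW}
\sum_{i=1}^r\deg v_i\leq(d+2)W(h,e),\qquad|B_r(e)|\leq d^rW(h,e),\qquad|\{e':h\in B_r(e')\}|\leq d^rW(h,e).
\end{equation}

\begin{proposition}\label{prop_weights}
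For every $\tau>0$ there is $C_0\geq1$ such that the following holds for all $K$ and $\eta$.
There is a function $\omega(e)\geq1$ of a bounded-depth part of the tree ahead of $e$ that equals one on all but finitely many trees.
On the Galton--Watson tree $\ex[\omega^4]\leq2$, and with probability at least $1-\eta$ the root edge $h$ satisfies
\begin{equation}\label{eqomega}
W(h,e)^4\omega(e)\leq C_0(1+\tau)^r\omega(h)\qquad\text{whenever $e$ is $r$ steps ahead of $h$, $1\leq r\leq K$}.
\end{equation}
\end{proposition}

The proof can be found in Section~\ref{sec_pf_weights}.
The constants $\tau,K$ will be chosen in Section~\ref{sec_pf_deloc}, depending only on $q,d,\lambda$.
Together with the last bound in~\eqref{eqW}, condition~\eqref{eqomega} implies
\begin{equation}\label{eqomegasum}
\sum_{e:\,h\in B_r(e)}W(h,e)^3\omega(e)\leq C_0((1+\tau)d)^r\omega(h).
\end{equation}

\subsection{Deferred decisions}
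We make three harmless modifications.

First, we pass to the multigraph in which distinct $v,w$ are joined by $\mathrm{Po}(p_{vw}/(1-p_{vw}))$ edges, with loops at half the corresponding rate.
Given $\SIGMA$ it is simple with probability bounded away from zero, and conditioned on being simple it is distributed as $\G$.
Thus, \whp\ statements carry over to $\G$.
Fact~\ref{fact_local} remains valid.

Second, every edge gets two distinct random {\em slots} from $[J]$, $J=\lceil1/\eta\rceil$, one for each direction and known to both ends.
We spread each round over $J$ {\em steps}.
In the $i$-th of these only the directed edges with slot $i$ transmit.
What they transmit is a {\em symbol}, that is, a letter or silence.

Third, we add a preamble and a final round, whose cost we do not count.
In the preamble the vertices ignore their inputs and exchange descriptions of their neighbourhoods, truncated to a finite alphabet.
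This takes a bounded number of rounds, after which $\omega(e)$ is determined by what was sent along $\bar e$.
Time $0$ is the end of the preamble.
In the final round every non-isolated vertex announces its output through its first port.

The {\em transcript} $y_t(e)$ of a directed edge comprises its slots, its preamble and all symbols sent in either direction up to step $t$.
Write $\bar y$ for the same transcript seen from the other end.
We identify a port with the directed edge that leaves through it.
The {\em view} of a vertex consists of its input and the transcripts at its ports.
Once the private bits are integrated out, the vertices draw their next symbols independently from distributions that depend only on their views.
We call these distributions the {\em rule}.

\begin{fact}\label{fact_deferred}
Fix the advice.
Given the colours and the views at any time, the probability of a pairing of the ports that matches the transcripts depends only on how many edges join each pair of colours.
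In particular, it is invariant under permuting ports with the same transcript and colour.
Conditioning on symbols that have been chosen but not yet delivered does not change this distribution.
\end{fact}
\begin{proof}
The prior probability of a pairing is the product of the Poisson rates of its edges, times a function of the colours and degrees.
The likelihood of the transcripts and of the chosen symbols is a function of the views and those symbols.
\end{proof}

\subsection{Ideal balls}
Consider a run.
Let $N(y,a,b)$ be the number of directed edges that at some time have transcript $y$ and whose tail and head have true colours $a$ and $b$.
Let $N(y,a)=\sum_bN(y,a,b)$.
If $yz$ extends $y$ by one step with symbol $z$, let
\[
\kappa(z\mid y,a)=N(yz,a)/N(y,a),
\]
with an arbitrary distribution $\kappa(\,\cdot\mid y,a)$ if $N(y,a)=0$.
Let $\Out(y,a)$ be the product of these factors over those steps of $y$ in which the tail transmits.
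Let $\In(y,a)$ be the product over the steps in which it receives.
With $y_0$ the time-$0$ part of $y$, we have
\begin{equation}\label{eqtele}
N(y,a)=N(y_0,a)\Out(y,a)\In(y,a).
\end{equation}

The {\em ideal $j$-ball} of the run is the following random process.
Take the $j$-ball of the root edge $e$ of the coloured Galton--Watson tree, with slots and preambles.
The members of $B_j(e)\cup B_j(\bar e)$ are the {\em boundary edges}.
All vertices other than their tails are {\em inner}.
The inner vertices have blank input and follow the rule.
A boundary edge with transcript $y$ and tail colour $a$ draws its next symbol from $\kappa(\,\cdot\mid y,a)$.

\begin{proposition}\label{prop_ideal}
Let $0\leq j\leq K$.
The total variation distance between the ideal $j$-ball and the $j$-ball of a uniformly random directed edge, with its colours and final transcripts, is negligible.
\end{proposition}

The proof is the subject of Section~\ref{sec_ideal}.

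\subsection{Delocalisation}\label{sec_deloc}
For a directed edge $e$ with tail colour $a$ and head colour $b$ let $\xi(e)=(\delta_a-\fu)/P(a,b)$.
Let $\xi_t(e)$ be the average of $\xi$ over all directed edges with transcript $y_t(e)$.
Dividing by $P(a,b)$ will turn out to discard the information that flows against the direction of $e$.
Our measure of progress is
\[
M_t=\av{\omega\|\xi_t\|^4}.
\]

The fourth power is dictated by the following heuristic.
Small subgraphs are almost forests, and on a forest information first merges and then spreads.
Merging $d^r$ independent biases of size $b$ over $r$ levels yields one bias of size $b(d\lambda^2)^{r/2}$.
Spreading one bias over $r$ levels yields $d^r$ biases of size $b|\lambda|^r$.
Either operation multiplies the sum of the fourth powers by $(d\lambda^4)^r$.

\begin{proposition}\label{prop_deloc}
There are $\tau,K,\delta,C>0$, depending only on $q,d,\lambda$, such that \whp\ the following holds in every cheap run, for every $t$ and every set $S$ of directed edges that is determined by $y_t$.
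\begin{enumerate}[(i)]
\item If $S$ has density at most $\delta$, then $\av{\one_S\,\omega\|\xi_t\|^4}\leq M_t/258+\vartheta$.
\item For every colour $a$ we have $|\av{\one_S\cdot(\one\{\text{the tail has colour }a\}-1/q)}|\leq CM_t^{1/4}+\vartheta$.
\end{enumerate}
\end{proposition}

We prove Proposition~\ref{prop_deloc} in Section~\ref{sec_pf_deloc}.

\begin{corollary}\label{cor_epochs}
W.h.p.\ every cheap run of cost $xn$ ends with $M_t\leq\exp(O(1+x))\vartheta$.
\end{corollary}
\begin{proof}
Call a time interval $(s,t]$ an {\em epoch} if the set $S_0$ of edges that carry a letter in either direction during it has density at most $\delta/2$.
Group the directed edges into classes according to $y_s$.
Obtain $S$ from $S_0$ by adding every class of which more than half lies in $S_0$.
Then $S$ is determined by $y_t$ and has density at most $\delta$.

In any other class the edges outside $S$ make up at least half of the class and share the same $y_t$.
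Since $\xi_s$ is the class average of $\xi_t$, on these edges $\|\xi_t\|$ is at most $2\|\xi_s\|$ plus twice the class average of $\one_S\|\xi_t\|$.
As $\omega$ is constant on classes, Jensen's inequality and Proposition~\ref{prop_deloc} give
\[
M_t\leq128M_s+129\av{\one_S\,\omega\|\xi_t\|^4}\leq128M_s+M_t/2+\vartheta.
\]
Hence $M_t\leq256M_s+\vartheta$.

Choose $\delta'>0$ such that the edges incident with any $\delta'n$ vertices have density at most $\delta/2$.
The rounds split into $O(1+x)$ intervals, each of which is a single round or has cost at most $\delta'n$.
The latter are epochs.
A single round splits into $O(1/\delta)$ epochs, because each step involves edges of density $O(\eta)$.
Finally, $M_0=o(1)$ by Fact~\ref{fact_local}, since the colours of the tree are independent of the preamble and $\ex[\xi]=0$.
\end{proof}

\subsection{Compressing a local search}
Local search makes $O(n)$ moves, but it might spread them over $\Theta(n)$ sweeps.
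To apply Theorem~\ref{thm_advice} we replay it in a bounded number of rounds, with the aid of a little advice.
This works for all $d$ and $\lambda$.

\begin{proposition}\label{prop_compress}
There is $C>0$ such that for every $\eta>0$ there is a finite list of local algorithms, each with an advice family of size $\eta$, with the following property.
With probability at least $1-\eta-o(1)$, whichever $o(n)$ initial colours are changed, one of these algorithms with suitable advice has cost at most $Cn$ and outputs the final colour of the local search at all but $\eta n$ vertices.
\end{proposition}

The proof can be found in Section~\ref{sec_pf_compress}.
The three theorems are then derived in Section~\ref{sec_main}.

\section{Proof of Proposition~\ref{prop_weights}}\label{sec_pf_weights}

\noindent
Choose $k\geq4$ with $(1+\tau)^k>d$.
By the Mecke formula, the expected sum of a function over the edges $e$ that are $r$ steps ahead of $h$ equals $d^r$ times its expectation on a path with independent Galton--Watson trees attached to its vertices.
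On this path $W(h,e)$ is independent of the tree ahead of $e$.
Moreover, $\ex[W(h,e)^{4k}]=O(r^{8k})$, because the normalised generation sizes of the tree are bounded in every $L^p$.
Hence we can choose $C'\geq1$ such that
\[
\sum_{r\geq1}d^r\,\ex[W^{4k}]\,(C'(1+\tau)^r)^{-k}\leq1/2.
\]
Let $\omega_0=1$ and
\[
\omega_{i+1}(h)=1\vee\max_{1\leq r\leq K}\ \max_{e:\,h\in B_r(e)}\frac{W(h,e)^4\omega_i(e)}{C'(1+\tau)^r}.
\]
Then $\ex[\omega_{i+1}^k]\leq1+\ex[\omega_i^k]/2\leq2$.
The $\omega_i$ increase to a limit $\omega_\infty$ with $\ex[\omega_\infty^k]\leq2$, which satisfies~\eqref{eqomega} with the constant $C'$.
Each $\omega_i$ depends on a bounded depth only.
Let $\omega$ equal $\omega_i$ on a finite set of trees and one elsewhere.
If $i$ and this set are large enough, then $\omega\geq\omega_\infty/2$ with probability at least $1-\eta$.
Since always $\omega\leq\omega_\infty$, we obtain~\eqref{eqomega} with $C_0=2C'$.
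\qed

\section{Proof of Proposition~\ref{prop_ideal}}\label{sec_ideal}

\noindent
Let $\Delta=\eta^{-c_1}$ for a small constant $c_1>0$.
A transcript is {\em light} if it contains at most $3\eta^{-2}$ letters after the preamble.
A view is light if its input is blank, its degree is at most $\Delta$ and its transcripts are light.
A ball is light if it is a tree whose transcripts and inner views are light.
Because $T,|\cA|\leq n^{o(1)}$, there are only $n^{o(1)}$ light transcripts, views and types of light balls.
In a cheap run at most $\eta n$ vertices send in more than $\eta^{-2}$ rounds.
Hence all but a negligible fraction of the balls are light.
We may assume that the graph has at most $dn$ edges.

Let $N(x,a)$ count the vertices with final view $x$ and colour $a$.
Let $N(x_0,a)$ be the corresponding count at time $0$, ignoring the inputs.
Let $\Rule(x)$ be the probability that the rule produces the outgoing symbols of $x$ in response to the incoming ones.

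\begin{lemma}\label{lem_types}
W.h.p., for all members of $\fA$, the following sums over light final transcripts $y$ and light final views $x$ satisfy
\begin{align}
\sum_{y,a,b}\big|N(y,a,b)-N(y_0,a,b)\Out(y,a)\Out(\bar y,b)\big|&\leq\eta^{1/3}n,\label{eqedge}\\
\sum_{x,a}\Big|N(x,a)-N(x_0,a)\Rule(x)\prod_{y\in x}\In(y,a)\Big|&\leq\eta^{1/3}n.\label{eqstar}
\end{align}
\end{lemma}
\begin{proof}
Fix the advice and condition on the colours and views at time $0$.
Suppose that $N$ symbols with empirical distribution $\kappa$ are arranged in a uniformly random order.
Then every outcome is at most $(N+1)^{|\cA|+1}$ times as likely as it is for $N$ independent draws from $\kappa$.

Consider one step, and condition on the past views, on the symbols chosen by the senders and on the values of $\kappa$ for this step.
By Fact~\ref{fact_deferred}, the symbols received by the ports with transcript $y$ and colour $a$ are arranged uniformly, independently for different $(y,a)$.
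Now fix an array of values of $\kappa$ on the light transcripts, and stop recording a vertex once its view ceases to be light.
Compare the run with independent vertices that follow the rule and draw their incoming symbols from $\kappa$.
Multiplying over the steps and the light classes, the probability that the fixed array occurs together with a given record is at most $\exp(n^{o(1)})$ times the probability of this record for the independent vertices.

For independent vertices, Hoeffding's inequality and a union bound over all sets of light views show that~\eqref{eqstar} fails with probability $\exp(-\Omega(\eta^{2/3}n))$.
Here the vertices with non-blank input contribute an error of at most $\eta n$.
There are only $\exp(n^{o(1)})$ arrays $\kappa$.

For~\eqref{eqedge} we record the counts $N(y,a,b)$ instead.
Condition on the views, the chosen symbols and the counts so far.
By Fact~\ref{fact_deferred} the head colours are arranged uniformly among the transmitting ports with transcript $y$ and colour $a$.
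So the new counts $N(yz,a,b)$ are distributed as if the symbols sent by this class were arranged uniformly among its edges.
Hence the same comparison applies, this time with independent edges whose ends draw their symbols from $\kappa$.
A union bound over the at most $e^{\eta n}$ members of $\fA$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_ideal}]
Fix the advice and condition on the colours, the final views and all $N(y,a,b)$.
By Fact~\ref{fact_deferred}, the pairing is obtained from a fixed one by independent uniform permutations of the ports with equal transcript and colour.
A transposition changes the number of light balls in any given set of types by at most $\Delta^{O(K)}$.
By Azuma's inequality and a union bound over sets of types, the frequencies of the light types are therefore within $\eta^{1/3}$ of their expectations in $\ell^1$, except with probability $\exp(-\Omega(\eta^{2/3}n/\Delta^{O(K)}))$.
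For small $c_1$ this permits a union bound over $\fA$.

Light balls that contain an edge with $N(y,a,b)<\sqrt n$ or an inner vertex with $N(x,a)<\sqrt n$ have total frequency $o(1)$.
Exploring a ball of any other light type edge by edge shows that its expected frequency is $1+o(1)$ times
\begin{equation}\label{eqmarkov}
\frac1{2|E|}\prod_{\text{edges}}N(y,a,b)\prod_{v\text{ inner}}\frac{N(x_v,a_v)}{\prod_{y\in x_v}N(y,a_v)},
\end{equation}
where $x_v,a_v$ are the view and the colour of $v$.
The same reasoning applies at time $0$, when there are only boundedly many light types.
Hence, by Fact~\ref{fact_local}, the value of~\eqref{eqmarkov} at time $0$ converges to the probability of the initial state of the ball on the tree.

By Lemma~\ref{lem_types}, for all but $O(\eta^{1/6}n)$ light edges and vertices the counts $N(y,a,b)$, $N(x,a)$ are within a factor $1+O(\eta^{1/6})$ of the products in~\eqref{eqedge}, \eqref{eqstar}.
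All but a negligible fraction of the balls avoid the exceptions.
For such a ball, substitute these products and~\eqref{eqtele} into~\eqref{eqmarkov}.
The factors $\In$ cancel, as do the factors $\Out$ at the inner vertices.
Up to a factor $1+O(\Delta^{K+1}\eta^{1/6})$, what remains is the probability of the initial state times
\[
\prod_{v\text{ inner}}\Rule(x_v)\prod_{h\text{ boundary}}\Out(y(h),\text{tail colour of }h).
\]
This is the probability of the type in the ideal ball.
Thus, the two distributions differ negligibly on a set of types that carries all but a negligible part of the empirical one.
\end{proof}

\section{Proof of Proposition~\ref{prop_deloc}}\label{sec_pf_deloc}

\noindent
Fix a cheap run and a time $t$.
In this section $C$ denotes constants that depend on $q,d,\lambda$ but not on $K$.

By Proposition~\ref{prop_ideal} and H\"older's inequality, we may pass between $\av{\omega f}$ and the ideal expectation of $\omega f$ at a negligible price, provided that $f$ is bounded by a fixed power of the size of the ball.
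Likewise, $\xi_t$ differs negligibly in mean from the ideal conditional expectation $\ex[\xi\mid y_t]$.

We use the Burkholder--Davis--Gundy inequalities~\cite{BDG} in the following form.
If $\Phi$ is convex and increasing, $\Phi(0)=0$ and $\Phi(2x)\leq2^8\Phi(x)$, then for any martingale $R$ with $R_0=0$ the quantities $\ex\,\Phi(\max_s|R_s|)$ and $\ex\,\Phi((\sum_s(R_s-R_{s-1})^2)^{1/2})$ agree up to an absolute constant factor.

\subsection{Messages}
For $s\leq t$ define distributions on $[q]$ by
\[
\mu^0_s(e)(a)\propto\Out(y_s(e),a),\qquad\mu_s^j(e)(a)\propto\prod_{h\in B_1(e)}(P\mu_s^{j-1}(h))(a)\quad(j\geq1).
\]
All of them are uniform at $s=0$.
Further, let
\[
Z_0(e)=1\wedge\Big[\max_{s\leq t}\|\mu_s^0(e)-\fu\|+\Big(\sum_{s\leq t}\|\mu^0_s(e)-\mu^0_{s-1}(e)\|^2\Big)^{1/2}\Big],\qquad Z_j(e)=\max_{s\leq t}\|\mu_s^j(e)-\fu\|\leq1.
\]
Put $M=\av{\omega Z_0^4}+\eta$.

In the ideal $j$-ball, the posterior of the two colours of $e$ given all transcripts up to time $s$ equals
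\[
\mu_s^j(e)(a)P(a,b)\mu_s^j(\bar e)(b)/\Gamma
\]
for a normalising constant $\Gamma\in[\min P,1]$.
The posterior mean of $\xi(e)$ is therefore $(\mu^j_s(e)-\fu)/\Gamma$.
With $j=K$, Jensen's inequality gives
\begin{equation}\label{eqloop1}
\av{\one_S\,\omega\|\xi_t\|^4}\leq C\av{\one_S\,\omega Z_K^4}+\vartheta.
\end{equation}

Next, condition the ideal $j$-ball on its transcripts at time $0$, which determine $\omega$, and on the colour $b$ of the head of $e$.
For every colour $b'$,
\begin{equation}\label{eqR}
R_s=\frac{(P\mu_s^j(e))(b')}{(P\mu_s^j(e))(b)}-1
\end{equation}
is a martingale with $R_0=0$.
Indeed, $1+R_s$ is the likelihood ratio between $b'$ and $b$ of the symbols sent along $B_j(e)$.
Because $P$ is positive, $P\mu-\fu=\lambda(\mu-\fu)$ and $\lambda\neq0$, the map from $\mu_s^j(e)$ to the vector of these ratios is bi-Lipschitz.
For $j=0$ the inequalities of Doob and Burkholder--Davis--Gundy thus bound the ideal mean of $\omega Z_0^4$ by $C$ times that of $\omega\|\mu_t^0-\fu\|^4$.
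Hence
\begin{equation}\label{eqloop2}
M\leq CM_t+\vartheta.
\end{equation}
In the ideal $0$-ball the posterior of the tail colour is within $C(Z_0(e)+Z_0(\bar e))$ of $\fu$.
So~\eqref{eqloop2} implies part (ii) of the proposition.

Fix $\Lambda,\rho$ with $|\lambda|<\Lambda$ and $d\Lambda^4<\rho<1$.
Multiplying a distribution by $P\mu$ and renormalising moves it by at most $C\|\mu-\fu\|$.
Hence there is $C_1\geq1$ such that for $j\geq1$ and every predecessor $h$ of $e$,
\begin{equation}\label{eqlip}
Z_j(e)\leq\Lambda Z_{j-1}(h)+C_1\sum_{h'\in B_1(e)\setminus\{h\}}Z_{j-1}(h').
\end{equation}
Put $p=\Lambda/C_1$ and $\chi=\rho^{1/5}>\Lambda$.
Choose $\tau>0$ and $\zeta<1$ such that
\[
(1+\tau)d\Lambda^4<\rho,\qquad\max\{\chi,(1+\tau)\chi^p\}<\zeta.
\]
We are going to show that for every $K$ there is $\delta>0$ such that every set $S$ of density at most $\delta$ satisfies
\begin{equation}\label{eqgoal}
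\av{\one_S\,\omega Z_K^4}\leq CK^4\zeta^KM+\vartheta.
\end{equation}
For large $K$, the bounds \eqref{eqloop1}, \eqref{eqloop2} and~\eqref{eqgoal} imply part (i).

\subsection{Small sets are covered by two forests}
Call $e$ {\em exceptional} if its $10K$-ball contains a cycle, two directed edges with the same slot, or a directed edge that violates~\eqref{eqomega}.
The exceptional edges have negligible density.
By H\"older's inequality they contribute negligibly to all averages below.

\begin{lemma}\label{lem_forest}
There is $\delta_1=\delta_1(K)>0$ such that \whp\ every set $U$ of non-exceptional edges of density at most $\delta_1$ splits into two parts, for each of which the union of the $K$-balls is a forest.
\end{lemma}
\begin{proof}
Let $H$ be the union of the $K$-balls of $U$ and let $\ell=20K$.
For small $\delta_1$, Fact~\ref{fact_local} ensures that every subgraph of $H$ has fewer than $1+1/(3\ell)$ edges per vertex.
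A connected subgraph of minimum degree at least two is therefore a cycle or contains a path of $\ell$ vertices of degree two.
For otherwise, suppressing the vertices of degree two leaves some number $m$ of edges and at most $2m/3$ vertices.
The subgraph would then have at most $\ell m$ vertices and at least $m/3$ more edges than vertices.

Dismantle $H$ as follows.
Delete a pendant edge whenever there is one.
Otherwise delete an edge of a cycle component or the middle edge of such a path, and call this edge a {\em cut}.
Since the first edge to be deleted from a cycle is not pendant, $H$ minus the cuts is a forest.

Any two cuts are more than $8K$ apart in $H$.
To see this, take a closest pair and a shortest path between them.
This path contains no cut, and none of its edges can become pendant while both cuts are present.
So it is intact when the first of the two is deleted.
If it had length at most $8K$, then the second cut would lie on the same cycle component or path of degree-two vertices as the first.
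But then it would have been deleted as a pendant edge.

Split $U$ according to whether or not the $K$-ball contains a cut.
The balls without a cut lie in $H$ minus the cuts.
The others lie in the $2K$-balls of the cuts in $H$, which are disjoint trees.
\end{proof}

In such a forest we root every component and call a directed edge {\em upward} or {\em downward} accordingly.
Every vertex is the tail of at most one upward edge, and the predecessors of an upward edge are upward.
A downward edge has at most one downward predecessor.

Define $Q_j(e)=\Lambda^{2j}\sum_{h\in B_j(e)}Z_0(h)^2$.

\begin{lemma}\label{lem_Q}
Let $1\leq j\leq K$ and let $U$ be a set of non-exceptional edges.
Then $\av{\one_U\,\omega Q_j^2}\leq C_KM$ for a constant $C_K$ that depends on $K$.
If $U$ has density at most $\delta_1$, then $\av{\one_U\,\omega Q_j^2}\leq C\rho^jM$.
\end{lemma}
\begin{proof}
The first bound follows from $Q_j(e)^2\leq|B_j(e)|\sum_{h\in B_j(e)}Z_0(h)^4$, \eqref{eqW} and~\eqref{eqomegasum}.

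For the second, work in one of the two forests.
A walk $h=e_0,\ldots,e_j=e$ consists of $k$ upward edges followed by downward edges, where $0\leq k\leq j+1$.
Fix $e$ and $k$.
If $k=0$ there is at most one $h$, and if $k=j+1$ there are at most $|B_j(e)|$.
Otherwise $e_k$ is determined, and there are at most $|B_k(e_k)|$ choices for $h$.
Denote these bounds by $b_k(e)$.
By Cauchy--Schwarz,
\[
Q_j(e)^2\leq(j+2)\Lambda^{4j}\sum_kb_k(e)\sum_{h\text{ of type }k}Z_0(h)^4.
\]
Now fix $h$ and $k$ and sum $b_k(e)\omega(e)$ over $e$.
We claim that the result is at most $C((1+\tau)d)^j\omega(h)$.
For $k=0$ this is~\eqref{eqomegasum}.
For $k=j+1$ there is at most one $e$, and we use~\eqref{eqW} and~\eqref{eqomega}.
For $1\leq k\leq j$ the upward part of the walk is determined, so there are at most $\deg v_k$ choices for $e_k$.
Given $e_k$, the sum of $\omega(e)$ is at most $C_0((1+\tau)d)^{j-k}\omega(e_k)$ by~\eqref{eqomegasum}.
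Finally, \eqref{eqW} and~\eqref{eqomega} yield
\[
\deg(v_k)|B_k(e_k)|\omega(e_k)\leq C((1+\tau)d)^k\omega(h).
\]
The lemma follows because $(j+2)^2((1+\tau)d\Lambda^4)^j\leq C\rho^j$.
\end{proof}

\subsection{Small biases}
Let $\theta>0$ be a small constant, independent of $K$.
A pair $(i,h)$ is {\em large} if $Z_i(h)>\theta\chi^i$.
The {\em descendants} of $(j,e)$ are the pairs $(i,h)$ with $i<j$ and $h\in B_{j-i}(e)$.
A pair is {\em clean} if it has no large descendant.
Let $Y_j(e)=Z_j(e)\one\{(j,e)\text{ is clean}\}$, so that $Y_0=Z_0$.

\begin{lemma}\label{lem_Y}
There is $\delta_2=\delta_2(K)>0$ such that $\av{\one_U\,\omega Y_j^4}\leq C\rho^jM+\vartheta$ for all $0\leq j\leq K$ and all $U$ of density at most $\delta_2$.
\end{lemma}
\begin{proof}
We may assume $j\geq1$.
Consider the ideal $j$-ball and suppose that its slots are distinct.
Stop at the first step at which some descendant of $(j,e)$ becomes large, judged by the transcripts so far.
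In any step $s$ up to and including this one, at most one $h\in B_j(e)$ transmits.
We claim that
\begin{equation}\label{eqjump}
\|\mu_s^j(e)-\mu_{s-1}^j(e)\|\leq C\Lambda^j\|\mu_s^0(h)-\mu_{s-1}^0(h)\|.
\end{equation}
Let $h=e_0,\ldots,e_j=e$ be the path from $h$ to $e$ and put $\nu_i=\mu_{s-1}^i(e_i)$.
Then $\|\nu_i-\fu\|\leq\theta$ for $i<j$.
Moreover, $\mu_s^i(e_i)\propto\nu_ir_i$, where
\[
r_0=\mu_s^0(h)/\nu_0,\qquad r_i=P_ir_{i-1},\qquad P_i(a,b)=\frac{P(a,b)\nu_{i-1}(b)}{(P\nu_{i-1})(a)}.
\]
The matrix $P_i$ is stochastic and within $C\theta$ of $P$.
For small $\theta$ it therefore contracts the distance from the constant vectors by a factor of $|\lambda|+C\theta\leq\Lambda$.
Furthermore, $r_0$ is within $C\|\mu_s^0(h)-\nu_0\|$ of the all-ones vector.
Since $r_0$ has an entry that is at least one, the entries of $r_1,\ldots,r_j$ are bounded below by a positive constant.
This proves~\eqref{eqjump}.

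Up to the stopping time, the squared increments of $\mu^0(h)$ sum to at most $3Z_0(h)^2$.
Indeed, if $Z_0(h)<1$ this is clear, and otherwise they sum to at most $\theta^2$ before the last step, which contributes at most $2$.
Hence the stopped martingales~\eqref{eqR} have quadratic variation at most $CQ_j(e)$.

For $A>0$ let $\Phi(x)=x^8/A^2$ if $x^2\leq A$, and $\Phi(x)=2x^4-A^2$ otherwise.
This function is convex, $\Phi(2x)\leq2^8\Phi(x)$, and
\[
x^4-A^2\leq\Phi(x)\leq\min\{2x^4,x^8/A^2\}.
\]
Applying the Burkholder--Davis--Gundy inequality and returning to the graph, we obtain
\begin{equation}\label{eqPhi}
\av{\one_U\,\omega Y_j^4}\leq A^2\av{\one_U\,\omega}+C\av{\omega\Phi(\sqrt{Q_j})}+\vartheta.
\end{equation}
We may discard the exceptional edges from the second average.
Choose $\gamma^2=\rho^K/C_K$ and $A^2=C_KM/(\gamma^2\delta_1)$.
By the first bound of Lemma~\ref{lem_Q}, the edges with $Q_j>\gamma A$ have density at most $\delta_1$.
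By the second bound they contribute at most $C\rho^jM$.
On the other edges $\Phi(\sqrt{Q_j})\leq\gamma^2Q_j^2$, so these contribute at most $C\rho^KM$.
Finally, $\av{\one_U\,\omega}\leq2\sqrt{\delta_2}$.
Hence for small $\delta_2$ the first term of~\eqref{eqPhi} is at most $\rho^KM$.
\end{proof}

\subsection{Large biases}
We can now prove~\eqref{eqgoal}.
Discard the exceptional edges of $S$, apply Lemma~\ref{lem_forest}, and let $U$ be one of the two parts.
Let $U_i=\bigcup_{e\in U}B_{K-i}(e)$, and let $U_i^\uparrow$ be the set of upward edges of $U_i$.
For small $\delta$ all $U_i$ have density at most $\delta_2$.

Call a pair a {\em seed} if it is clean and large.
Lemma~\ref{lem_Y} and $\rho=\chi^5$ show that
\begin{equation}\label{eqseeds}
\av{\one_{U_i}\,\omega\,\one\{(i,\cdot)\text{ is a seed}\}}\leq\theta^{-4}\chi^{-4i}\av{\one_{U_i}\,\omega Y_i^4}\leq C\chi^iM+\vartheta.
\end{equation}

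Apply~\eqref{eqlip} with $h$ a predecessor that maximises $Z_{j-1}$.
By Bernoulli's inequality, $(\Lambda+C_1x)^p\leq\Lambda^p(1+x)$ for $x\geq0$.
Since also $x\leq x^p$ on $[0,1]$, we obtain
\begin{equation}\label{eqp}
Z_j(e)^p\leq\Lambda^p\sum_{h\in B_1(e)}Z_{j-1}(h)^p.
\end{equation}
Suppose that $e\in U_j^\uparrow$ and that $(j,e)$ is not clean.
Iterate~\eqref{eqp} until only clean pairs remain.
A remaining pair $(i,h)$ is either a seed, with $Z_i(h)\leq1$, or it satisfies $Z_i(h)\leq\chi^i$.
Every pair that gets expanded lies on the path from a seed to $(j,e)$.
So the number of remaining pairs that are not seeds is bounded by the degree sums along these paths.
Hence, by~\eqref{eqW},
\[
Z_j(e)^4\leq Z_j(e)^p\leq C\sum_{(i,h)}\chi^{p(j-i)}W(h,e),
\]
where the sum ranges over the seeds among the descendants of $(j,e)$.
At most one upward edge is $j-i$ steps ahead of a given $h$.
Thus \eqref{eqomega}, \eqref{eqseeds} and Lemma~\ref{lem_Y} yield
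\begin{equation}\label{equp}
\av{\one_{U_j^\uparrow}\,\omega Z_j^4}\leq C\rho^jM+C\sum_{i<j}((1+\tau)\chi^p)^{j-i}\chi^iM+\vartheta\leq C\zeta^jM+\vartheta.
\end{equation}

Finally, let $e\in U$ be downward.
Let $e=e_K,e_{K-1},\ldots$ be its chain of downward predecessors.
Iterating~\eqref{eqlip} along this chain gives
\[
Z_K(e)\leq\Lambda^KZ_0(e_0)+C_1\sum_{i=1}^K\Lambda^{K-i}\sum_{h\in B_1(e_i)\text{ upward}}Z_{i-1}(h),
\]
where terms are omitted if the chain ends early.
Take fourth powers.
By H\"older's inequality the outer sum costs a factor $(K+1)^3$.
Each inner sum costs a factor $|B_1(e_i)|^3\leq CW(h,e)^3$.
Summing over $e$ with the aid of~\eqref{eqomegasum} and~\eqref{equp}, we find that the downward edges of $U$ contribute at most
\[
CK^3\Big(\rho^K+\sum_{i=1}^K\rho^{K-i}\zeta^{i-1}\Big)M+\vartheta\leq CK^4\zeta^KM+\vartheta.
\]
Together with~\eqref{equp} for $j=K$ this proves~\eqref{eqgoal}, and thus Proposition~\ref{prop_deloc}.
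\qed

\section{Proof of Proposition~\ref{prop_compress}}\label{sec_pf_compress}

\noindent
Let $b=1\vee(\max\varphi-\min\varphi)$.
Every move decreases the loss by at least one, so \whp\ there are at most $bdn$ moves.
Let $k(v)$ be the number of moves of $v$, and write $N[\,\cdot\,]$ for closed neighbourhoods.
We first show that few vertices make few moves.

\begin{lemma}\label{lem_modulus}
There are $c,C_2>0$ such that with probability at least $1-\eta$, for every initial colouring, every $\alpha\in(0,1]$ and every set $A$ of at most $\alpha n$ vertices,
\[
\sum_{v\in N[A]}(1+\deg v)k(v)\leq C_2\alpha^cn.
\]
\end{lemma}
\begin{proof}
First moment calculations and Markov's inequality provide constants $L$ and $C'=C'(\eta)$ such that with probability at least $1-\eta$ the following holds for all $r\geq1$.
\begin{itemize}
\item The squared numbers of edges within distance $r$ of the vertices sum to at most $C'L^rn$.
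\item At most $C'e^{-r}n$ edges begin a path with $r$ inner vertices whose degrees sum to more than $Lr$.
\item At most $C'e^{-r}n$ vertices have degree at least $r$.
\end{itemize}
For an edge $e$ let $g(e)$ be the maximum of $\prod_v(1-1/(2b\deg v))$ over all paths from $e$ to an edge incident with $A$, where $v$ ranges over the inner vertices of the path.
Thus $g=1$ on the edges incident with $A$, and we put $g(e)=0$ if there is no such path.

The weights of the edges at a vertex $v$ are within a factor $1-1/(2b\deg v)$ of their maximum $g_v$.
Hence a move of $v$ decreases the weighted loss $\sum_eg(e)\varphi(e)$ by at least $g_v/2$.
Consequently, $\sum_{v\in A}k(v)\leq2b\sum_eg(e)$.

By the inequality between the arithmetic and the harmonic mean, $g(e)\leq e^{-r/(2bL)}$ unless $e$ is within distance $r$ of $A$ or is counted in the second item.
By Cauchy--Schwarz at most $\sqrt{\alpha C'L^r}\,n$ edges are within distance $r$ of $A$.
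Taking $r$ to be a small multiple of $\log(1/\alpha)$, we obtain $\sum_{v\in A}k(v)=O(\alpha^{c'}n)$ for some $c'>0$.
Now $|N[A]|=O(\sqrt\alpha\,n)$.
The lemma follows by applying the previous bound to the sets $\{v\in N[A]:\deg v\geq r\}$ and summing over $r\geq0$.
\end{proof}

From now on implicit constants may depend on $C_2$.
We generate the order of the vertices by private uniform numbers $U_v\in[0,1]$.
The initial colours and the random choices of the search are private as well.

\subsection{Choosing the scales}
Fix a small $\gamma>0$.
Given $\delta>0$, we will choose a large integer $F$, then $\delta''\leq\delta$, and then $\delta'\leq\delta''$, each depending on the preceding ones.

For every $v$ list the moves made in $N[v]$ chronologically.
By Lemma~\ref{lem_modulus} these lists contain at most $C_2n$ pairs of successive moves in total.
The {\em gap} of such a pair is the difference of the positions of its two moves in the sequence of all moves.
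Iterate the map $\delta\mapsto\delta'$ a total of $\lceil C_2/\gamma\rceil$ times.
By the pigeonhole principle, for one of the resulting finitely many values of $\delta$, at most $\gamma n$ lists contain a pair with gap in $(\delta'n,\delta n]$.
Our list contains one algorithm for each of these values.

Group the sweeps into {\em periods} of $F$ consecutive sweeps, except that the first period may be shorter.
Choose its length such that $O(n/F)$ moves occur in the last sweep of a period or in the first sweep of a period other than the first.
Group the periods into $O(1/\delta)$ consecutive {\em eras}, each of which is a single period or contains at most $\delta n$ moves.
The first period is an era on its own.
Subdivide the eras into a total of $O(1/\delta'')$ {\em windows}, each of which is a single period or contains at most $\delta''n$ moves.

\subsection{Rescheduling the moves}
A vertex is {\em dead} if $k(v)>F$ or $\deg v>F$, and {\em alive} otherwise.
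For each window of several periods let $H$ be the subgraph induced on the alive vertices that move during this window and on their neighbours.
For small $\delta''$, Fact~\ref{fact_local} shows that every subgraph of $H$ has at most $1+F^{-2}$ edges per vertex.

We can therefore delete $O(F^{-2}|H|)$ {\em cut vertices} from $H$ so that all components have at most $F^2$ vertices.
Indeed, a component with $s>F^2$ vertices becomes a forest after deleting at most $2F^{-2}s$ vertices.
In this forest we repeatedly delete a lowest vertex whose subtree has more than $F^2$ vertices.
Over all windows there are $O(n/F)$ cut vertices.

Consider a move of an alive vertex.
If it occurs in a window of several periods at a vertex that is not cut, its {\em rank} is the number of earlier periods of this window in which an alive vertex of the same component moves.
Otherwise its rank is $0$.
Ranks are at most $F^3$.
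Number the eras from $0$.
If the move occurs in era $i$ and in the $j$-th sweep of its period, we reschedule it to the {\em simulated sweep}
\[
F\big(i(F^3+1)+\text{rank}\big)+j.
\]
There are $O(F^4/\delta)$ simulated sweeps.
Each consists of $F$ rounds, and $v$ takes its {\em turn} in round $\lceil FU_v\rceil$.

Let $D$ comprise the dead vertices, the cut vertices and the vertices that share their turn with a neighbour.
Then $|D|=O(n/F)$ \whp
Call $v$ {\em irregular} if
\begin{itemize}
\item $v\in N[D]$, or the adversary changed the initial colour of $v$, or
\item some move in $N[v]$ occurs in the last sweep of a period, or
\item two moves in $N[v]$ occur in the same era but in different windows.
\end{itemize}
The first two items concern $O(n/\sqrt F)$ vertices.
In the third case there are two successive such moves, and their gap is at most $\delta n$.
For all but $\gamma n$ vertices it is then at most $\delta'n$, so the earlier move is among the last $\delta'n$ moves of its window.
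This concerns $O(n\sqrt{\delta'/\delta''})$ vertices.
Thus, for large $F$ and small $\delta'$ at most $2\gamma n$ vertices are irregular.

If $v$ is regular, then the moves in $N[v]$ from any one era lie in one window and, if that window has several periods, in one component.
Hence, on the sweeps in which $N[v]$ moves, the rescheduling is a well-defined and strictly increasing map.
It sends consecutive sweeps to consecutive sweeps, and it fixes sweep $1$.

\subsection{The algorithm and its advice}
First every vertex announces its initial colour.
Afterwards dead vertices are silent.
At each of its turns a regular vertex applies the rule of the local search to the colours last announced, and it announces any move.

The alive irregular vertices follow a script.
Every move of $v$ after sweep $1$ has a {\em trigger}, that is, a move in $N[v]$ at or after the previous turn of $v$.
Call a move after sweep $1$ {\em explicit} if $v\in N[D]$ or if it occurs in the first sweep of a period.
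Any other such move has the same period and rank as its trigger.
So it is rescheduled to the first turn of $v$ after the rescheduled trigger.

The advice of an irregular vertex consists of its initial colour, the simulated sweeps and colours of its explicit moves, and a tape.
The vertex reads the next entry of the tape at its first turn, and at every turn before which a letter has been sent in $N[v]$ at or after its previous turn.
The entry is either a colour to be announced or a blank.
We fill in the tape so that the vertex sends a letter exactly in the simulated sweeps of its moves.
If several of its moves share a simulated sweep, it announces just one of them; in this case all its neighbours are irregular.

By induction on the rounds, every alive vertex follows the new schedule.
For irregular vertices this is the preceding observation about triggers.
Now let $v$ be regular.
In a simulated sweep in which $N[v]$ moves, $v$ sees at its turn the same colours as in the original sweep.
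Any other simulated sweep lies before, after or in a gap between these.
By the properties of the rescheduling, there is a corresponding original sweep in which $v$ saw the same colours and did not move.
Hence all regular vertices end with the correct colour.
The cost is at most $(1+bd)n$.

It remains to count the advice.
By Lemma~\ref{lem_modulus} the tapes have total length $O((\gamma+\gamma^c)n)$.
So the set of irregular vertices, their initial colours and their tapes can be chosen in at most $e^{\eta n/2}$ ways, and $2\gamma\leq\eta$, provided that $\gamma$ is small.
By the same lemma there are at most $rn$ explicit moves, where $r=O(F^{-c}+F^{-1})$.
They can be chosen in at most $(O(F^4/(\delta r)))^{rn}$ ways.
This is at most $e^{\eta n/2}$ if $F$ is large in terms of $\delta$.
\qed

\section{Proofs of the main results}\label{sec_main}

\begin{proof}[Proof of Theorem~\ref{thm_advice}]
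If $c$ is small, Corollary~\ref{cor_epochs} shows that \whp\ every run of cost at most $cn\log(1/\eta)$ ends with a negligible $M_t$.
Apply Proposition~\ref{prop_deloc}(ii) to the set of edges along which the output $a'$ is announced.
It follows that, up to an error of $\vartheta n$, the non-isolated vertices with output $a'$ are equidistributed over the true colours.
The isolated vertices with blank input compute their outputs from their private bits alone, so the same holds for them.
At most $\eta n$ vertices remain.
Hence the agreement is negligible, and thus at most $\eta^c$ after decreasing $c$ and $\eta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_search}]
For small $\eta$ the cost $Cn$ in Proposition~\ref{prop_compress} is below $cn\log(1/\eta)$.
Apply Theorem~\ref{thm_advice} to each algorithm of the list.
With probability at least $1-\eta-o(1)$, the final colouring of the search has agreement at most $\eta^c+2\eta$.
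Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
For small $\eps$, the inputs that assign colours to at most $2\eps n$ vertices form an advice family of size $\sqrt\eps$.
So (i) follows from Theorem~\ref{thm_advice}.

For (ii) and (iii) we use a bounded number of rounds.
By Fact~\ref{fact_local} it thus suffices to compute the cost and the probability of a correct output on the Galton--Watson tree.
Every vertex declares itself an {\em $i$-hub} independently with probability $\pi_i$, for $i=1,\ldots,k$; put $\pi_0=1$.
Let $\ell=k(k+1)$.
A path of length $\ell$ from $v$ is {\em admissible} if for every $i\leq k$ its vertex at distance $i(i+1)$ is an $i$-hub, and if the colour of its last vertex is revealed.
With $m_j=d^j\prod_{i:\,i(i+1)\leq j}\pi_i$, let
\[
X(v)=\frac1{\eps m_\ell\lambda^\ell}\sum_{\text{admissible paths}}(\delta_{\SIGMA(\text{last vertex})}-\fu).
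\]
Then $\ex[X(v)\mid\SIGMA(v)=a]=\delta_a-\fu$.
The expected number of ordered pairs of admissible paths that part at depth $j<\ell$ is $m_j(\eps m_\ell/m_j)^2$.
The summands of such a pair have expected inner product $(1-1/q)\lambda^{2(\ell-j)}$.
Hence
\begin{equation}\label{eqvar}
\ex\|X(v)\|^2\leq\sum_{j<\ell}\frac1{m_j\lambda^{2j}}+\frac1{\eps m_\ell\lambda^{2\ell}}.
\end{equation}

Suppose that the right-hand side is at most a constant $V$ that does not depend on $\eps$, and let $L=4V$.
If $\|X(v)\|\leq L$, then $v$ outputs $a$ with probability $(1+X_a(v)/L)/q$.
Otherwise it outputs a uniformly random colour.
The output is correct with probability at least
\[
\frac1q+\frac{1-1/q-V/L}{qL}\geq\frac1q+\frac1{4qL}.
\]

The sums defining $X$ are computed by the linear non-backtracking recursion, one level per round, starting from the far ends of the paths.
After scaling by $q$ the messages are integer vectors.
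Truncating their entries at $\pm\log n$ affects only $o(n)$ vertices.

For (ii) take all $\pi_i=1$ and the least $k$ with $\eps(d\lambda^2)^\ell\geq1$.
Then~\eqref{eqvar} is bounded, and the cost is at most $\ell n=O(n\log(1/\eps))$.

For (iii) choose $1<\nu<d\lambda^4$ and $\pi_i=(\nu d)^{-i}$.
For $i(i+1)\leq j<(i+1)(i+2)$ we have
\[
m_j\lambda^{2j}=(d\lambda^4/\nu)^{i(i+1)/2}(d\lambda^2)^{j-i(i+1)}.
\]
So~\eqref{eqvar} is bounded uniformly in $\eps$ once $k$ is large enough that $\eps m_\ell\lambda^{2\ell}\geq1$.

It remains to bound the cost.
The recursion takes $2i$ steps to get from the $i$-hubs to the $(i-1)$-hubs.
During the first $i$ of these steps only non-zero values are sent, and these occur within distance $i$ of an $i$-hub.
During the last $i$ steps a value is sent only if an $(i-1)$-hub lies at the remaining distance ahead.
The $(i-1)$-hubs request these values in advance by flooding to depth $i$.
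The expected number of letters per vertex in this stage is therefore $O((\pi_i+\pi_{i-1})d^i)=O(\nu^{-i})$.
Summing over $i$ gives a total cost of $O(n)$, independently of $k$ and $\eps$.
\end{proof}

\end{document}
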